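\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\A{{\mathcal A}}
\def\ii{{\mathcal I}}
\def\TT{{\mathcal T}}
\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\tb{{\mathbf t}}
\newcommand{\Res}{{\rm Res}_{\mathcal A}}

\begin{document}
\title{The Irreducible Factors of Moving Surface Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle D'Andrea's conjecture on the irreducibility of the determinant of
the moving planes of a toric parametrization. For a support with $N$ points and
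normalized area $\delta$, this determinant is nonzero if $\delta\le 2N-5$ and
absolutely irreducible if $\delta\le 2N-6$. Both bounds are sharp, and the
conjecture fails beyond the second one. As a consequence, we obtain the complete
factorization of the moving surface determinants of every degree for every
lattice polygon.
\end{abstract}

\section{Introduction}
Four Laurent polynomials $x_1(s,t),\dots,x_4(s,t)$ with exponents in a finite
set $\A\subset\ZZ^2$ determine a rational surface
\begin{equation}\label{param}
X_1=\frac{x_1(s,t)}{x_4(s,t)},\qquad X_2=\frac{x_2(s,t)}{x_4(s,t)},\qquad
X_3=\frac{x_3(s,t)}{x_4(s,t)}.
\end{equation}
The method of moving quadrics, due to Sederberg and Chen \cite{SC}, writes the
implicit equation of (\ref{param}) as a determinant built from linear and
quadratic relations among the $x_i$. The relations of degree $d$ are the
solutions of a linear system, and the method is governed by certain maximal
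minors of these systems. They are denoted by $|MP_\ii|$ for $d=1$ and by
$|MS^d_\ii|$ in general.

Cox, Goldman and Zhang \cite{CGZ} conjectured that $|MS^2_\ii|$ is the product
of $|MP_\ii|^3$ and a resultant. D'Andrea \cite{D1} proved the identity
\begin{equation}\label{main}
|MS^d_\ii|=\pm\,|MP_\ii|^{\binom{d+1}{2}}\;\Res(x_1,x_2,x_3)^{\binom{d+1}{3}}
\end{equation}
for tensor product and triangular surfaces. For general supports and $d=2$ it
is due to Khetan and D'Andrea (\cite{KD}; see \cite[Theorem 3.1]{D2}).

This identity leaves two questions open: whether its two sides are different
from zero, and whether the right-hand side can be factored further. In
\cite{D2}, D'Andrea showed that the moving plane determinant of a generic
tensor product surface is irreducible. He conjectured that, for every support,
$|MP_\ii|$ is either zero or irreducible over $\QQ$ (Conjecture 3.2 in
\cite{D2}). As far as we know, this has remained open even for triangular
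surfaces. As noted in \cite{D2}, the irreducibility theorem for multivariate
subresultants \cite{BD} does not apply to these determinants.

In this paper we prove (\ref{main}) for general supports and all $d$, and we
decide the conjecture. Let $N$ be the cardinality of $\A$ and $\delta$ twice the
area of its convex hull. We show that $|MP_\ii|$ is nonzero when
$\delta\le2N-5$, and irreducible over $\CC$ when $\delta\le 2N-6$. For every
$N\ge4$ it can vanish when $\delta=2N-4$, and it can be reducible when
$\delta=2N-5$, so the conjecture is false as stated.

When $\A$ consists of all the lattice points of a polygon, the answer is
complete. The minor $|MP_\ii|$ is never zero. It is irreducible unless the
polygon is a triangle which has interior lattice points and no boundary lattice
points other than its vertices. In that case it has exactly two irreducible
factors, which we exhibit. We do not classify the supports which omit lattice
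points and have $\delta\ge2N-5$.

Our approach is to study a component of the hypersurface $|MP_\ii|=0$ through
the linear forms which annihilate the columns of the matrix. A tangent space
computation shows that some products of spaces of polynomials must be small.
Castelnuovo's classical method, which is to restrict to points in uniform
position \cite[Chapter III]{ACGH}, shows that they must be large. The two
estimates leave room for only one component.

Section \ref{moving} contains the definitions, and Section \ref{toric} the proof
of (\ref{main}). Nonvanishing and irreducibility are proven in Section
\ref{irred}. The last section gives the complete factorization for polygons and
the counterexamples to the conjecture.

We mention finally two related lines of work. The nonvanishing of $|MP_\ii|$ is
a property of Lefschetz type. Such properties were established by different
methods in \cite{APPS} for lattice polytopes relative to their whole boundary.
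For moving quadrics in the presence of base points, which we do not consider,
see \cite{BCD,BC,CW}.

\section{Moving Surfaces}\label{moving}
We adopt the setting of \cite{KD,D2}. Let $\A$ be a set of $N$ points which
affinely generates $\ZZ^2$, and let $Q$ be its convex hull. Denote by $\delta$
twice the area of $Q$, and by $B$ and $g$ the numbers of lattice points on the
boundary and in the interior of $Q$. Pick's formula reads $\delta=2g+B-2$.

Fix a nonempty connected union $E$ of edges of $Q$, whose lattice length $b$
satisfies $2b\le B$. For $a=(a',a'')\in\ZZ^2$ write $\tb^a=s^{a'}t^{a''}$. Over a
field $k$, set
$$R_d:=\langle\tb^a:\ a\in dQ\rangle,\qquad
S_d:=\langle\tb^a:\ a\in dQ\setminus dE\rangle.$$
A {\it moving $d$-surface} is an expression
$\sum_{|\gamma|=d}p_\gamma X^\gamma$ in the variables $X_1,\dots,X_4$, with
$p_\gamma\in S_1$. It {\it follows} (\ref{param}) if
$\sum p_\gamma x^\gamma=0$. For $d=1$ and $d=2$ one speaks of moving planes and
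moving quadrics.

\begin{example}
Let $Q=[0,m]\times[0,n]$, and let $E$ consist of the top and right edges. Then
$S_d$ is the space of polynomials of bi-degree at most $(dm-1,dn-1)$, and
$B-2b=0$. This is the tensor product case of \cite{CGZ,D1}.
\end{example}

\begin{example}\label{triex}
Let $Q$ have vertices $(0,0),(n,0),(0,n)$, and let $E$ be the edge opposite to
the origin. Then $S_d$ is the space of polynomials of degree at most $dn-1$, and
$B-2b=n$. This is the triangular case.
\end{example}

\section{The toric surface case}\label{toric}
\subsection{Notation}
Let $x_i=\sum_{a\in\A}c_{ia}\tb^a$, $i=1,\dots,4$, be generic, and set
$\KK:=\QQ(c_{ia})$. The sparse resultant $\Res=\Res(x_1,x_2,x_3)$ is an
absolutely irreducible, primitive element of $\ZZ[c_{ia}]$. It has degree
$\delta$ in the coefficients of each of $x_1,x_2,x_3$ \cite[Chapter 8]{GKZ}. Put
$$\alpha:=g+B-b-1,\qquad \beta:=g+b-1,$$
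so that $\alpha\ge\beta\ge0$, $\alpha+\beta=\delta$ and $\alpha-\beta=B-2b$.
Counting lattice points gives
\begin{equation}\label{hilb}
\dim S_d=\frac{\delta}{2}d^2+\frac{B-2b}{2}d
=\alpha\binom{d+1}{2}+\beta\binom{d}{2}.
\end{equation}

Let $\ii$ be any set of $B-2b$ lattice points of $Q\setminus E$. For $d\ge1$,
let $MS^d_\ii$ be the matrix whose columns are the coordinates, in the monomial
basis of $S_{d+1}$, of the products
$$\tb^ax^\gamma,\qquad a\in Q\setminus E,\quad|\gamma|=d,\quad
\mbox{with }\ \gamma_4=0,\ \mbox{ or with }\ \gamma_4=1\mbox{ and }a\notin\ii.$$
It is square by (\ref{hilb}). Set $MP_\ii:=MS^1_\ii$. This is a maximal square
submatrix of the matrix $MP$ of the map
$${S_1}^4\to S_2,\qquad (p_1,\dots,p_4)\mapsto\sum p_ix_i.$$
Determinants are denoted by $|\cdot|$.

\subsection{Resultants and Free Modules}
The ring $R:=\bigoplus_{d\ge0}R_d$ is Cohen--Macaulay of dimension $3$, by
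Hochster's theorem \cite[Theorem 6.3.5]{BH}. The toric surface of $Q$ is
$X_Q:={\rm Proj}\,R$, and $S:=\bigoplus_{d\ge1}S_d$ is an ideal of $R$. We view
the $x_i$ as elements of $R_1$.

\begin{proposition}\label{free}
Specialize the coefficients in a field $k$, of any characteristic, so that
$\Res\neq0$. Then $k[x_1,x_2,x_3]$ is a polynomial ring, and $S$ is a free module
over it with $\alpha$ generators of degree $1$ and $\beta$ generators of degree
$2$.
\end{proposition}
\begin{proof}
Since $\A$ contains the vertices of $Q$, the pairs formed by a triple
$(x_1,x_2,x_3)$ and a common zero make up a vector bundle over the toric scheme
of $Q$ over $\ZZ$. This bundle is integral. The resultant vanishes on it in
characteristic zero, and hence everywhere. So our triple has no common zero on
$X_Q$, and it is a homogeneous system of parameters of $R$.

Write $k[E]:=R/S$. For a single edge this is a Cohen--Macaulay ring of dimension
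$2$. Otherwise $E=E'\cup G$, where $G$ is an edge meeting the shorter chain $E'$
in one vertex, and there is an exact sequence
$$0\to k[E]\to k[E']\oplus k[G]\to k[E'\cap G]\to0.$$
The last term is a polynomial ring in one variable. By induction $k[E]$ has
depth $2$, so $S$ has depth $3$. Therefore $S$ is free over $k[x_1,x_2,x_3]$, and
(\ref{hilb}) gives the degrees of its generators.
\end{proof}

\subsection{The Relationship Between $|MS^d_\ii|$ and $|MP_\ii|$}
\begin{theorem}\label{identity}
For all $\A$, $E$, $\ii$ and $d\ge1$,
$$|MS^d_\ii|=\pm\,|MP_\ii|^{\binom{d+1}{2}}\;\Res(x_1,x_2,x_3)^{\binom{d+1}{3}}.$$
If $\beta=0$, then $|MP_\ii|=\pm\Res(x_1,x_2,x_3)$.
\end{theorem}
\begin{proof}
Given $w=(w_1,\dots,w_\beta)$ in ${S_2}^\beta$, let $F_d(w)$ be the determinant
obtained from $|MS^d_\ii|$ by using the $w_l$ in place of the $\beta$ products
$\tb^ax_4$, $a\notin\ii$. By Proposition \ref{free} there is a sequence $w'$ of
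monomials with $F_1(w')\ne0$. Over $\KK$, write $w\equiv w'C$ modulo
$x_1S_1+x_2S_1+x_3S_1$, with $C$ a square matrix. Column operations give
$F_d(w)=|C|^{\binom{d+1}2}F_d(w')$ for all $d\geq 1$. Hence
$$F_d(w)=\rho\,F_1(w)^{\binom{d+1}{2}},\qquad
\rho:=F_d(w')\big/F_1(w')^{\binom{d+1}{2}}.$$
In particular, $\rho$ does not depend on $w'$.

Let $\pi$ be a prime element of $\ZZ[c_{ia}]$ other than $\pm\Res$. Apply
Proposition \ref{free} over the fraction field of $\ZZ[c_{ia}]/(\pi)$. It shows
that $w'$ can be chosen so that $\pi$ divides neither $F_1(w')$ nor $F_d(w')$.
Thus $\rho$ is, up to sign, an integer power of $\Res$. Its total degree is
$$d\,\alpha\binom{d+2}{2}+(d-1)\,\beta\binom{d+1}{2}-3\alpha\binom{d+1}{2}
=3\delta\binom{d+1}{3},$$
which determines the exponent.

If $\beta=0$, then $w'$ is empty and no such $\pi$ divides $|MP_\ii|=F_1(w')$.
This polynomial has degree $3\alpha=3\delta$, so it equals $\pm\Res$.
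\end{proof}

\begin{remark}
In the triangular statement of the arXiv version of \cite{D1}, the two exponents
are interchanged by a misprint. The case $d=2$ is stated correctly there.
\end{remark}

\section{The Irreducibility of the Moving Plane Determinant}\label{irred}
Throughout this section the ground field is $\CC$. For subspaces $A$ and $A'$ of
an algebra, $AA'$ denotes the span of all the products.

\subsection{Spaces of Functions on a Finite Set}
Let $\Gamma$ be a set with $\delta$ elements. A subspace $A\subset\CC^\Gamma$ is
{\it uniform} if every nonzero function in $A$ has fewer than $\dim A$ zeros. A
{\it coordinate} is an injective function $z\in\CC^\Gamma$, and two coordinates
are {\it equivalent} if they differ by a M\"obius transformation. Set
$P_m(z):=\langle1,z,\dots,z^m\rangle$. A {\it $z$-progression} is a subspace
$hP_m(z)$, where $h$ has no zeros and $0\le m<\delta$. In coding theory, uniform
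subspaces and progressions are called MDS codes and generalized Reed--Solomon
codes. We will use three standard facts.
\begin{enumerate}
\item[(F1)] Equivalent coordinates have the same progressions. Conversely, a
progression of dimension between $2$ and $\delta-2$ determines the class of its
coordinate, because $m+3$ points in general position in $\PP^m$ lie on a unique
rational normal curve.
\item[(F2)] For the form $\sum_{\gamma\in\Gamma}f(\gamma)f'(\gamma)$, the
orthogonal of a proper $z$-progression is a $z$-progression. This follows from
Lagrange interpolation.
\item[(F3)] A subspace which is stable under multiplication by a coordinate $z$
is spanned by functions supported at single points. In particular, if
$A\ne\CC^\Gamma$ contains a function without zeros, then $A+zA\neq A$.
\end{enumerate}

The next lemma is known. Its first part goes back to Castelnuovo, and the third
is a form of Castelnuovo's lemma which appears in the work of Mirandola and
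Z\'emor \cite{MZ}. We include a proof for completeness.

\begin{lemma}\label{cast}
Let $A,A'\subset\CC^\Gamma$ have dimensions $a,a'\ge1$.
\begin{enumerate}
\item[(i)] If $A$ and $A'$ are uniform, then $\dim AA'\ge\min(\delta,a+a'-1)$.
\item[(ii)] Suppose that $A$ contains a function without zeros, and no function
supported at a single point. If $\dim(A+zA)\le a+1$ for a coordinate $z$, then
$A$ is a $z$-progression.
\item[(iii)] If $A$ and $A'$ are uniform, $a,a'\ge2$ and
$\dim AA'=a+a'-1\le\delta-2$, then $A$ and $A'$ are progressions for a common
coordinate.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take $\min(\delta,a+a'-1)$ points and single out one of them. Split the
others into two groups of sizes at most $a-1$ and $a'-1$. By uniformity, some
product vanishes on both groups but not at the chosen point.

(ii) Let $H_i:=\{h:hP_i(z)\subset A\}$. Then $H_{i+1}$ is the kernel of
$z^{i+1}\colon H_i\to(A+zA)/A$, so there is $h\ne0$ in $H_{a-1}$. If
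$h,zh,\dots,z^{a-1}h$ were dependent, their span would be $z$-stable, which (F3)
forbids. Hence they span $A$, and $h$ has no zeros.

(iii) Choose $\Gamma_0\subset\Gamma$ with $a-2$ points. Its complement
$\Gamma_1$ has at least $a'+3$ points. The functions of $A$ which vanish on
$\Gamma_0$ have a basis $p,q$ such that $z=q/p$ is a coordinate on $\Gamma_1$.
Since $\Gamma_0$ imposes independent conditions on $AA'$, we have
$\dim(pA'+qA')\le a'+1$. By (ii), the restriction of $A'$ to $\Gamma_1$ is a
$z$-progression. In other words, $A'$ maps $\Gamma_1$ into a rational normal
curve $C'\subset\PP^{a'-1}$ with parameter $z$.

If one point of $\Gamma_0$ is changed, the old and the new $\Gamma_1$ share at
least $a'+2$ points, so $C'$ does not change. Hence $C'$ contains all of
$\Gamma$. By symmetry, $A$ embeds $\Gamma$ in a rational normal curve
$C\subset\PP^{a-1}$. The function $z$ is the projection from $\Gamma_0$, so it is
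also a parameter on $C$. This gives an isomorphism $C\to C'$ which is the
identity on $\Gamma_1$. Such an isomorphism is determined by three points. So it
does not depend on $\Gamma_0$, and it is the identity on $\Gamma$.
\end{proof}

We now bound the families of progressions inside a given subspace. Dimensions of
families refer to constructible subsets of a Grassmannian.

\begin{lemma}\label{family}
Let $D\subset\CC^\Gamma$ have dimension $m+1+r$, with $m\ge1$. The progressions
$hP_m(z)\subset D$ with $D+zD\ne\CC^\Gamma$ form a family of dimension at most
$2r$. If $m\ge2$, those which also satisfy $\dim P_2(z)D\ge\dim D+\theta$ form a
family of dimension at most $2r+2-\theta$.
\end{lemma}
\begin{proof}
Scalings and M\"obius transformations show that each progression arises from a
$4$-dimensional set of pairs $(h,z)$. At such a pair, set
$$\TT_i:=\{(\xi,\eta)\in(\CC^\Gamma)^2:\ \xi f(z)+\eta f'(z)\in D
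\ \mbox{ for all polynomials $f$ of degree}\le i\}.$$
The Zariski tangent space of the scheme $\{(h,z):hP_m(z)\subset D\}$ is
identified with $\TT_m$ by $\xi=\dot h$, $\eta=h\dot z$. So it suffices to bound
$\dim\TT_m-4$.

The map $(\xi,\eta)\mapsto(\xi,z\xi+\eta)$ identifies $\TT_1$ with $D^2$. Let
$\zeta(\xi,\eta):=(z\xi+\eta,z\eta)$. Then
$\TT_{i+1}=\TT_i\cap\zeta^{-1}\TT_i$, and therefore
$$\dim\TT_i-\dim\TT_{i+1}=\dim(\TT_i+\zeta\TT_i)-\dim\TT_i.$$
Let $1\le i<m$. Let $A:=\{\xi:(\xi,0)\in\TT_i\}$, and let $A'$ be the second
projection of $\TT_i$. Both spaces contain $h$ and lie in $D+zD$, so by (F3)
neither is $z$-stable. The space $\TT_i+\zeta\TT_i$ contains $(A+zA)\times0$ and
projects onto $A'+zA'$. Hence $\dim\TT_i-\dim\TT_{i+1}\ge2$, and
$$\dim\TT_m\le2(m+1+r)-2(m-1)=2r+4.$$
Finally, the identity $z^2\xi+2z\eta=2z(z\xi+\eta)-z^2\xi$ shows that
$\dim\TT_1-\dim\TT_2=\dim P_2(z)D-\dim D$. This gives the second bound.
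\end{proof}

\begin{proposition}\label{rigid}
Let $D\subset\CC^\Gamma$ be uniform of dimension $\nu+1$, with $2\nu\le\delta$.
Let $2\le m<\nu$ and $r:=\nu-m$. Consider the progressions $hP_m(z)\subset D$
such that $P_{m-1}(z)D$ is uniform of dimension less than $2\nu$, and $D$ is not
a $z$-progression. They form a family of dimension at most $2r-2$.
\end{proposition}
\begin{proof}
Write $D_i:=P_i(z)D$. By (F3), we have
$D\subsetneq D_1\subsetneq\dots\subsetneq D_m$. By hypothesis, $D_{m-1}$ contains
no function supported at a single point. Lemma \ref{cast}(ii) gives
$\dim D_1\ge\nu+3$. Hence $\nu+m+1\le\dim D_{m-1}<2\nu$, so $r\ge2$ and
$\nu\ge4$.

By Lemma \ref{family}, the members with $\dim D_2\ge\nu+5$ form a family of
dimension at most $2r-2$. It remains to consider those with
$$\dim D_1=\nu+3,\qquad\dim D_2=\nu+4.$$
For these, $D_1=h_1P_{\nu+2}(z)$ by Lemma \ref{cast}(ii). As $\nu+3<\delta$, the
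inclusion $D+zD\subset D_1$ forces $D$ to be a hyperplane of $h_1P_{\nu+1}(z)$.
By (F2), $D^\perp$ contains as a hyperplane a $z$-progression of dimension
$\delta-\nu-2\ge2$. Moreover $D^\perp+zD^\perp\ne\CC^\Gamma$, since this space is
orthogonal to $h$. By Lemma \ref{family} and (F1), the classes of $z$ which
occur form a family of dimension at most $2$.

Fix $z$, and let $H_i:=\{h:hP_i(z)\subset D\}$. The members with coordinate $z$
are parametrized by a subset of $\PP(H_m)$. We have $\dim H_1=\nu-1$, and by (F3)
the spaces $H_i$ decrease strictly until they vanish. Hence $\dim H_m\le r$. The
classes with $\dim H_m\le r-1$ contribute a family of dimension at most
$2+(r-2)=r$.

If $\dim H_m=r$, then $\dim H_1/H_2=1$. Multiplication by $z$ embeds
$H_i/H_{i+1}$ in $H_{i-1}/H_i$, so $H_{\nu-1}\ne0$. The functions in
$H_{\nu-1}\setminus0$ generate subspaces $hP_{\nu-1}(z)$ of dimension $\nu$, by
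(F3). For such an $h$ we have $H_m=hP_{r-1}(z)$, by comparing dimensions, so $h$
has no zeros. Thus $D$ contains a $z$-progression as a hyperplane. By Lemma
\ref{family} with $\theta=3$, and by (F1), these classes form a family of
dimension at most $1$. Their contribution has dimension at most $1+(r-1)=r$.

Since $r\le2r-2$, the proof is complete.
\end{proof}

\subsection{The Components of the Determinant}
Let $L\subset R_1$ be the span of the monomials $\tb^a$, $a\in\A$, and set
$\nu:=N-3$. We work in slightly greater generality, as this will be needed in
Section \ref{polygon}. Let $0\ne U\subset V\subset S_1$ be subspaces of
dimensions $u$ and $v$, and let $W\subset S_2$ be a subspace. Assume that
\begin{equation}\label{hyp}
VL\subset W,\qquad\dim W=3v+u,\qquad v+u\le\delta,\qquad v+u\le2\nu+1.
\end{equation}
In particular $1\le u\le\nu$. For $x=(x_1,\dots,x_4)\in L^4$, let $\Delta(x)$ be
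the determinant, in fixed bases, of
$$\phi_x\colon V^3\oplus U\to W,\qquad(p_1,\dots,p_4)\mapsto\sum p_ix_i.$$
If it is not zero, $\Delta$ has degree $v$ in each of $x_1,x_2,x_3$ and degree
$u$ in $x_4$.

An invertible linear substitution of $x_1,x_2,x_3$ multiplies $\Delta$ by a
constant. The substitutions $x_4\mapsto x_4+\tau x_3$ leave it unchanged,
because $U\subset V$. Both groups are connected, and the second has no
nontrivial characters. So, if $\Delta\neq0$, the same holds for each of its
irreducible factors. Hence {\it each irreducible factor has the same degree in
$x_1,x_2,x_3$, and this degree is positive.}

Let $Z$ be an irreducible component of $\{\Delta=0\}$; if $\Delta$ vanishes
identically, then $Z=L^4$. By the last remark, the projection
$x\mapsto(x_1,x_2)$ is dominant on $Z$. Let $c\ge1$ be the least corank of
$\phi_x$ on $Z$. Over the open subset of $Z$ where the corank is $c$, consider
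the vector bundle
$$Y:=\{(x,\lambda):\ \lambda\in W^*,\ \lambda\circ\phi_x=0\}.$$
It is irreducible of dimension $4N+\varepsilon$, where
$\varepsilon:=c-{\rm codim}\,Z\ge0$.

Let $(x,\lambda)$ be a general point of $Y$. The curves $x_1=0$ and $x_2=0$ meet
transversally on $X_Q$, in a set $\Gamma$ of $\delta$ points of the torus. For a
space $A$ of Laurent polynomials, let $\bar A\subset\CC^\Gamma$ be its
restriction to $\Gamma$. Since $R$ is Cohen--Macaulay, $x_1,x_2$ is a regular
sequence and $R/(x_1,x_2)$ is reduced. Also $\langle x_1,x_2\rangle\cap S_1=0$,
because $E$ contains two vertices of $Q$. It follows that
\begin{equation}\label{restr}
\begin{array}{ll}
\dim\bar A=\dim A\ \mbox{ and }\ x_1A\cap x_2A=0&\mbox{if }A\subset V,\\[2pt]
\dim\bar A=\dim A-2&\mbox{if }\langle x_1,x_2\rangle\subset A\subset L.
\end{array}
\end{equation}

\begin{lemma}\label{unif}
Let $A\subset R_d$ be a subspace which depends rationally on $(x,\lambda)\in Y$.
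Then $\bar A$ is uniform at a general point of $Y$.
\end{lemma}
\begin{proof}
A general hyperplane section of an irreducible complex projective curve has the
full symmetric group as its monodromy group \cite[Chapter III, \S1]{ACGH}. As
$L$ embeds the torus, this applies to the curve $x_1=0$, which is irreducible by
Bertini's theorem. So the Galois group of $\Gamma$ over the function field $F$
of $L^2$ is $\mathfrak S_\delta$.

The Galois group $G$ of $\Gamma$ over $\CC(Y)$ is a subgroup of index at most
$e$, the degree over $F$ of the algebraic closure of $F$ in $\CC(Y)$. Since $Y$
is a vector bundle, we may replace $\CC(Y)$ by $\CC(Z)$ in the definition of $e$.
If $Z=L^4$, then $e=1$. Otherwise $e$ is the number of irreducible factors of
the equation of $Z$ over an algebraic closure of $F$. These factors are
conjugate, so they have the same degrees in $x_3$ and in $x_4$.

If the equation involves $x_4$, then $e\le u$; hence $e=1$, or
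$e\le\delta-v\le\delta-2$. If it does not, then $\Delta$ has another factor, and
$e\le v-1\le\delta-2$. A subgroup of $\mathfrak S_\delta$ of index at most
$\delta-2$ contains the alternating group. In all cases, then, $G$ is transitive
on the subsets of $\Gamma$ of any given size.

Consequently, at a general point of $Y$, the rank of the restriction of $A$ to a
subset of $\Gamma$ depends only on the size of the subset. Some subset of size
$\dim\bar A$ gives rank $\dim\bar A$, so all of them do.
\end{proof}

The form $\lambda$ defines pairings $(p,y)\mapsto\lambda(py)$ on $V\times L$ and
on $U\times L$. Their kernels are
$$\begin{array}{ll}
J:=\{p\in V:\lambda(pL)=0\},&K:=\{y\in L:\lambda(Vy)=0\},\\[2pt]
J':=J\cap U,&K':=\{y\in L:\lambda(Uy)=0\}.
\end{array}$$
The condition $\lambda\circ\phi_x=0$ means that $x\in K^3\times K'$. We have
$K\subset K'$. With $j:=\dim J$ and $j':=\dim J'$,
\begin{equation}\label{dimK}
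\dim K=N-v+j,\qquad\dim K'=N-u+j'.
\end{equation}
Set $T:=JK+J'K'$, and let $\Sigma$ be the closure of the image of $Y$ in $W^*$.

\begin{lemma}\label{tangent}
At a general point of $Y$, we have $\dim\bar T\le j+j'-\varepsilon$. If equality
holds, then $\Sigma$ has codimension $3j+j'-\varepsilon$ in $W^*$, and $Z$ is
determined by $\Sigma$.
\end{lemma}
\begin{proof}
Over the open subset of $\Sigma$ where both pairings have their largest rank, the
spaces $K^3\times K'$ form an irreducible vector bundle $Y^*$. It contains a
dense open subset of $Y$.

At a bilinear form of rank $\rho$, every tangent vector to the variety of forms
of rank at most $\rho$ vanishes on the product of the two kernels. So the
tangent space of $\Sigma$ at $\lambda$ annihilates $T$, and
${\rm codim}\,\Sigma\ge\dim T$. Moreover $T$ contains $x_1J\oplus x_2J$, which
vanishes on $\Gamma$. Using (\ref{dimK}), we get
$$4N+\varepsilon\le\dim Y^*=4N+3j+j'-{\rm codim}\,\Sigma
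\le4N+3j+j'-\dim T\le4N+j+j'-\dim\bar T.$$
If the two ends are equal, then $Y$ and $Y^*$ have the same closure. In that case
$Z$ is the closure of the image of $Y^*$ in $L^4$.
\end{proof}

\begin{proposition}\label{core}
Under the assumptions (\ref{hyp}), $\Delta\ne0$. If $v+u\le2\nu$, then $\Delta$
is irreducible.
\end{proposition}
\begin{proof}
We work at a general point of $Y$. There $\lambda\neq0$, and by Lemma
\ref{unif} all the restrictions below are uniform. The dependent triples have
codimension $N-2\ge2$ in $L^3$, so $x_1,x_2,x_3$ are independent. Thus
$\dim K\ge3$, that is, $j\ge v-\nu$.

\smallskip\noindent{\it Step 1: nonvanishing.}
The kernel of $\lambda$ contains $JL+x_1V+x_2V$, so $\dim\bar J\bar L<v+u$ by
(\ref{restr}). If $j\ge1$, Lemma \ref{cast}(i) then gives
\begin{equation}\label{JL}
j+\nu\le\dim\bar J\bar L<v+u.
\end{equation}
As $u\le\nu$, we get $j<v$, and so $j+j'<\delta$. Now apply Lemma \ref{cast}(i)
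to the subspaces $\bar J\bar K$ and $\bar J'\bar K'$ of $\bar T$. By
(\ref{restr}), (\ref{dimK}) and Lemma \ref{tangent},
\begin{align}
2j+\nu-v&\le\dim\bar J\bar K\le\dim\bar T\le j+j'-\varepsilon
&&\mbox{if }j\ge1,\label{one}\\
2j'+\nu-u&\le\dim\bar J'\bar K'\le\dim\bar T\le j+j'-\varepsilon
&&\mbox{if }j'\ge1.\label{two}
\end{align}
There are three possibilities.
\begin{enumerate}
\item[(A)] $j=0$. Then $v\le\nu$, and Lemma \ref{tangent} gives $\varepsilon=0$.
\item[(B)] $j\ge1$ and $j'=0$. Then (\ref{one}) and $j\ge v-\nu$ give
$\varepsilon=0$ and $j=v-\nu$. In particular $v>\nu$.
\item[(C)] $j'\ge1$. Adding (\ref{one}) and (\ref{two}) gives
$2\nu+2\varepsilon\le v+u\le2\nu+1$, so $\varepsilon=0$.
\end{enumerate}
In all cases $c={\rm codim}\,Z=1$. Hence $\Delta\ne0$.

From now on assume $v+u\le2\nu$. If $N=4$, then $u=v=1$ and $\Delta$ is the
generic $4\times4$ determinant. So let $N\ge5$. The dependent quadruples then
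have codimension at least $2$, so $x_1,\dots,x_4$ are independent. In case (C)
we must have $v+u=2\nu$, with equality throughout (\ref{one}) and (\ref{two}).
That is,
\begin{equation}\label{equal}
\begin{gathered}
j-j'=v-\nu=\nu-u,\qquad\dim\bar K=j'+1,\qquad\dim\bar K'=j+1,\\
\bar J\bar K=\bar J'\bar K'=\bar T,\qquad\dim\bar T=j+j'.
\end{gathered}
\end{equation}

\smallskip\noindent{\it Step 2: if some component is of type {\rm(C)} with
$j\ge2$, then $\Delta$ is irreducible.}
By (\ref{JL}), $r:=\nu-j\ge1$, and so $j+j'\le2\nu-2\le\delta-2$. By Lemma
\ref{cast}(iii), $\bar J$, $\bar K$ and their product $\bar T$ are progressions
for one coordinate $z$. So is $\bar K'$. Indeed, if $j'=1$ it is the quotient of
$\bar T$ by a function without zeros. If $j'\ge2$, apply Lemma \ref{cast}(iii) to
$\bar J'$ and $\bar K'$, and then (F1) to $\bar T$.

Thus $\bar x_3$ and $\bar x_4$ lie in a progression
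$\bar K'=hP_j(z)\subset\bar L$. The space $P_{j-1}(z)\bar L$ is a rescaling of
$\bar J\bar L$, so it is uniform of dimension less than $2\nu$. Consider the
family in Proposition \ref{rigid}, with $D=\bar L$ and $m=j$. The pairs of
functions which lie in one of its members form a set of dimension at most
$(2r-2)+2(j+1)=2\nu$. This set has codimension at least $2$ in
$\bar L\times\bar L$. As $x$ is a general point of a hypersurface, $\bar K'$ does
not belong to that family. Therefore $\bar L=h_0P_\nu(z)$ for some $h_0$.

By (F1), the class of $z$ now depends only on $(x_1,x_2)$, and we may identify
$\bar L$ with the space of binary forms of degree $\nu$. Since $\nu+1<\delta$,
the inclusion $hP_j(z)\subset h_0P_\nu(z)$ implies that $h/h_0\in P_r(z)$. So the
binary forms $\bar x_3$ and $\bar x_4$ have a common factor of degree $r\ge1$.

It follows that the fiber of $Z$ over a general $(x_1,x_2)$ is the irreducible
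hypersurface defined by their Sylvester resultant. Hence the equation of $Z$ has
degree at least $\nu$ in $x_4$ and in $x_3$, and so also in $x_1$ and in $x_2$.
As $u\le v$ and $v+u=2\nu$, this forces $u=v=\nu$. Then $\Delta$ is a constant
multiple of that equation.

\smallskip\noindent{\it Step 3: the remaining case.}
Suppose that every component is of type (A), of type (B), or of type (C) with
$j=j'=1$. In type (A) we have $v\le\nu$, and also $u<\nu$ because $\dim K'\ge4$.
In type (B) we have $v>\nu$. In the third type we have $v=u=\nu$, by
(\ref{equal}). So all the components are of the same type. Equality holds in
Lemma \ref{tangent} for each type, and we can identify $\Sigma$.
\begin{enumerate}
\item[(A)] Here $\Sigma=W^*$.
\item[(B)] The resultant does not vanish on all of $Z$, since its degree $\delta$
in $x_1$ exceeds $v$. Where it is not zero, the sum $x_1V+x_2V+x_3V$ is direct,
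by Proposition \ref{free}. The annihilators of these sums form a vector bundle
of rank $u$ over an open subset of the Grassmannian of $3$-dimensional subspaces
of $L$. The closure of its image in $W^*$ is irreducible, contains $\Sigma$, and
has dimension at most $3\nu+u=\dim W-3j$. So it equals $\Sigma$.
\item[(C)] The union of the annihilators of the spaces $pL$, for
$[p]\in\PP(V)$, is closed and irreducible. It contains $\Sigma$ and has dimension
at most $(v-1)+\dim W-N=\dim W-4$. So it equals $\Sigma$.
\end{enumerate}
Thus $\Sigma$ does not depend on $Z$. By Lemma \ref{tangent}, there is only one
component.

It remains to see that this component has multiplicity one. Let
$(p_1,\dots,p_4)$ span the kernel of $\phi_x$. As $c=1$, the differential of
$\Delta$ at $x$ is a nonzero multiple of
$(y_1,\dots,y_4)\mapsto\lambda(\sum p_iy_i)$. If it vanished, we would have
$p_1,p_2,p_3\in J$ and $p_4\in J'$. In type (A) this is absurd. In type (B) it
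gives $p_4=0$, although $x_1V+x_2V+x_3V$ is a direct sum. In type (C) the $p_i$
would be proportional, and the $x_i$ linearly dependent. Hence the differential
is not zero, and $\Delta$ is irreducible.
\end{proof}

\subsection{The Factorization of $|MS^d_\ii|$}
\begin{theorem}\label{mt}
Let $\A$, $E$ and $\ii$ be arbitrary.
\begin{enumerate}
\item[(i)] If $\delta\le2N-5$, then $|MP_\ii|\ne0$.
\item[(ii)] If $\delta\le2N-6$, then $|MP_\ii|$ is irreducible over $\CC$.
Consequently, Theorem \ref{identity} gives the factorization of $|MS^d_\ii|$ into
absolutely irreducible polynomials for every $d$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\beta=0$, then $|MP_\ii|=\pm\Res$. Otherwise apply Proposition \ref{core}
with $V=S_1$, $W=S_2$, and $U$ the span of the monomials $\tb^a\in S_1$ with
$a\notin\ii$. Here $v+u=\alpha+\beta=\delta$ and $2\nu=2N-6$.
\end{proof}

In terms of moving surfaces, Theorems \ref{identity} and \ref{mt} say the
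following.

\smallskip\noindent
{\it If $\delta\le2N-5$, then the moving $d$-surfaces which follow a general
parametrization with support $\A$ form a vector space of dimension
$\alpha\binom{d+2}{3}-\beta\binom{d+1}{2}$, for every $d\ge1$.}
\smallskip

Indeed, $|MS^d_\ii|\neq0$, so this dimension is
$\alpha\binom{d+3}{3}-\dim S_{d+1}$.

\begin{example}
The bound in (i) is sharp for every $N\ge4$. Let $l:=N-3$, and take the monomials
$$1,\quad s^{l+2},\quad t,\ st,\ \dots,\ s^lt,$$
with $E$ the bottom edge. Then $\delta=2l+2=2N-4$ and $B=2b$. The space $S_1$ is
spanned by $t,st,\dots,s^lt$. The monomial $s^{l+1}t\in S_2$ occurs in no element
of $x_iS_1$, so the square matrix $MP$ has a row of zeros.
\end{example}

\section{The case of a complete polygon}\label{polygon}
Suppose now that $\A=Q\cap\ZZ^2$, where $Q$ is any lattice polygon. Then
$\delta=2N-B-2$. Hence Theorem \ref{mt}(i) always applies, and Theorem
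\ref{mt}(ii) applies unless $B=3$.

If $B=3$, then $Q$ is a triangle with vertices $a_1,a_2,a_3$, and we may assume
that $E=[a_1,a_2]$. The set $\ii$ consists of one point $a$, which is either
$a_3$ or an interior point. Let $[a_1\,a_2\,a]$ be the $3\times3$ determinant of
the coefficients of $x_1,x_2,x_3$ at $a_1,a_2,a$. Let $S^\circ_d$ be the span of
the monomials in the interior of $dQ$. The only monomials of $S_2$ outside
$S_2^\circ$ are $\tb^{a_3+a_l}$, for $l=1,2,3$. So $\dim S_2^\circ=4g$ by
(\ref{hilb}), and the matrix $MP^\circ$ of
$${S^\circ_1}^{\,4}\to S_2^\circ,\qquad(p_1,\dots,p_4)\mapsto\sum p_ix_i$$
is square.

\begin{theorem}\label{complete}
Let $\A=Q\cap\ZZ^2$, and let $E$ and $\ii$ be arbitrary.
\begin{enumerate}
\item[(i)] If $B\ge4$ or $g=0$, then $|MP_\ii|$ is nonzero and irreducible over
$\CC$.
\item[(ii)] If $B=3$ and $g\ge1$, then
$$|MP_\ii|=\pm\,[a_1\,a_2\,a]\;|MP^\circ|,$$
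and both factors are nonzero and irreducible over $\CC$.
\end{enumerate}
Together with Theorem \ref{identity}, this gives the complete factorization of
$|MS^d_\ii|$ for every $d$.
\end{theorem}
\begin{proof}
(i) If $B\ge4$, use Theorem \ref{mt}. If $B=3$ and $g=0$, then $\beta=0$ and
$|MP_\ii|=\pm\Res$.

(ii) The first factor is a generic determinant. For the second, apply
Proposition \ref{core} with $U=V=S_1^\circ$ and $W=S_2^\circ$. Here
$u=v=\nu=g$ and $\delta=2g+1$.

Suppose first that $a=a_3$. The products of the $x_i$ with interior monomials lie
in $S_2^\circ$, so $MP_\ii$ is block triangular. One diagonal block is
$MP^\circ$. The other consists of the coefficients of $\tb^{a_3+a_l}$ in
$\tb^{a_3}x_i$, for $1\le i,l\le3$, and its determinant is
$\pm[a_1\,a_2\,a_3]$. This proves the formula for $a=a_3$.

In particular $MP$, which has one more column than rows, has a one-dimensional
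kernel over $\KK$. This kernel is spanned by the vector of signed maximal
minors. It also contains $(p_1,\dots,p_4)$, where
$$p_i:=(-1)^i\det\big(c_{la_1},\ c_{la_2},\ x_l\big)_{l\ne i}\ \in S_1,$$
because $\sum p_ix_i$ is the expansion of a determinant with two equal columns.
The coefficient of $\tb^a$ in $p_4$ is $[a_1\,a_2\,a]$. Therefore
$$|MP_{\{a\}}|\big/|MP_{\{a_3\}}|=\pm\,[a_1\,a_2\,a]\big/[a_1\,a_2\,a_3],$$
which gives the formula for every $a$.
\end{proof}

\begin{corollary}[Conjecture 3.2 in \cite{D2}]
The conjecture holds for every support with $\delta\le2N-6$. For every $N\ge4$ it
fails for a support with $N$ points and $\delta=2N-5$. For $\A=Q\cap\ZZ^2$, it
fails exactly when $B=3$ and $g\ge1$.
\end{corollary}
\begin{proof}
The triangle with vertices $(0,1)$, $(1,-1)$ and $(N-2,0)$ has $B=3$ and $g=N-3$.
The rest follows from Theorems \ref{mt} and \ref{complete}.
\end{proof}

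\begin{corollary}[the triangular case of \cite{CGZ,D1}]
For generic polynomials of degree $n\ge1$, in the setting of Example
\ref{triex}, the minor $|MP_\ii|$ is nonzero and absolutely irreducible for every
choice of $\ii$.
\end{corollary}

The square matrix of moving planes and quadrics in \cite{KD} is constructed under
the assumption that $MP$ has maximal rank. By Theorem \ref{complete}, a general
parametrization satisfies this assumption for every lattice polygon $Q$ and
every admissible $E$.

\begin{thebibliography}{99}
\bibitem{APPS} K. A. Adiprasito, S. A. Papadakis, V. Petrotou, J. K. Steinmeyer.
Beyond positivity in Ehrhart theory. arXiv:2210.10734.

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris.
{\it Geometry of Algebraic Curves, Vol. I.} Springer, 1985.

\bibitem{BH} W. Bruns, J. Herzog. {\it Cohen--Macaulay Rings.} Cambridge
University Press, 1993.

\bibitem{BC} L. Bus\'e, F. Chen. Determinantal tensor product surfaces and the
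method of moving quadrics. {\it Trans. Amer. Math. Soc.} 374 (2021).
arXiv:2006.16655.

\bibitem{BCD} L. Bus\'e, D. Cox, C. D'Andrea. Implicitization of surfaces in
$\PP^3$ in the presence of base points. {\it J. Algebra Appl.} 2 (2003),
189--214.

\bibitem{BD} L. Bus\'e, C. D'Andrea. On the irreducibility of multivariate
subresultants. {\it C. R. Math. Acad. Sci. Paris} 338 (2004), 287--290.

\bibitem{CW} F. Chen, Y. Wang. Implicitization of rational hypersurfaces by
syzygies with respect to coefficient ideals. arXiv:2606.01415.

\bibitem{CGZ} D. Cox, R. Goldman, M. Zhang. On the validity of implicitization by
moving quadrics of rational surfaces with no base points. {\it J. Symbolic
Comput.} 29 (2000), 419--440.

\bibitem{D1} C. D'Andrea. Resultants and moving surfaces. {\it J. Symbolic
Comput.} 31 (2001), 585--602. arXiv:math/0101260.

\bibitem{D2} C. D'Andrea. On the irreducibility of the determinant of the matrix
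of moving planes. {\it Comm. Algebra} 33 (2005). arXiv:math/0312388.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky. {\it Discriminants,
Resultants, and Multidimensional Determinants.} Birkh\"auser, 1994.

\bibitem{KD} A. Khetan, C. D'Andrea. Implicitization of rational surfaces using
toric varieties. {\it J. Algebra} 303 (2006), 543--565. arXiv:math/0401403.

\bibitem{MZ} D. Mirandola, G. Z\'emor. Critical pairs for the product Singleton
bound. {\it IEEE Trans. Inform. Theory} 61 (2015). arXiv:1501.06419.

\bibitem{SC} T. W. Sederberg, F. Chen. Implicitization using moving curves and
surfaces. {\it Proceedings of SIGGRAPH} (1995), 301--308.
\end{thebibliography}

\end{document}
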